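\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\kF}{\mathfrak{F}}
\newcommand{\kp}{\mathfrak{p}}
\newcommand{\kq}{\mathfrak{q}}
\newcommand{\kn}{\mathfrak{n}}
\newcommand{\km}{\mathfrak{m}}
\newcommand{\kd}{\mathfrak{d}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\hat}{\widehat}
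\renewcommand{\epsilon}{\varepsilon}

\title[Linear independence of Hecke eigenvalues at primes]{Linear independence of Hecke eigenvalues at primes in short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider all normalized cuspidal automorphic representations $\pi$ of $\GL_m$ over a number field with $m\le n$ and analytic conductor at most $Q$. We prove unconditionally that their Hecke eigenvalues $\lambda_\pi(\kp)$ are linearly independent on the primes with norm in $(x,x+x^{1-\delta}]$ whenever $x\ge Q^{1/\delta}$. Here $\delta>0$ is effective, and the dependence on $Q$ is best possible apart from the value of $\delta$. We deduce this from an asymptotic formula for the Gram matrix of the family, in which the Rankin--Selberg $L$-functions may have any number of real or complex exceptional zeros.
\end{abstract}

\maketitle

\section{Introduction}

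Dirichlet's theorem says that the characters modulo $q$ remain linearly independent when they are restricted to the primes. Under the generalized Riemann hypothesis (GRH), the primes up to $O_\epsilon(q^{2+\epsilon})$ already suffice. Linnik \cite{Linnik} showed without any hypothesis that the primes up to a fixed power of $q$ suffice. Gallagher's prime number theorem \cite{Gallagher} goes further: it allows one to treat all primitive characters of conductor at most $Q$ together, and to use only the primes in a short interval. These results rest on a zero-free region, a log-free zero density estimate, and zero repulsion. They also rest on the fact that $\chi\overline{\chi'}$ is again a character, so that a single exceptional zero governs all of the correlations at once.

We consider the corresponding problem in higher rank. Let $F$ be a number field, and let $\kF_m$ be the set of cuspidal automorphic representations of $\GL_m(\mathbb{A}_F)$ whose central character is unitary and trivial on the diagonally embedded positive reals. Write $C(\pi)$ for the analytic conductor of $\pi$ and $L(s,\pi)=\sum_{\kn}\lambda_\pi(\kn)\N\kn^{-s}$ for its standard $L$-function. Fix $n\geq1$, and put
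\[
\kF(Q):=\{\pi\in\kF_1\cup\dots\cup\kF_n\colon C(\pi)\le Q\}.
\]
For a complex vector $b=(b_\pi)_{\pi\in\kF(Q)}$ and a prime ideal $\kp$, set
\[
\lambda_b(\kp):=\sum_{\pi\in\kF(Q)}b_\pi\lambda_\pi(\kp),\qquad \|b\|^2:=\sum_{\pi\in\kF(Q)}|b_\pi|^2 .
\]
The work of Jacquet and Shalika \cite{JS}, combined with Jiang's proof of Hypothesis H \cite{Jiang}, shows that if $b\ne0$, then $\lambda_b(\kp)\neq0$ for some $\kp$. The analogue of the theorems of Linnik and Gallagher would be the existence of a constant $\delta>0$ such that
\begin{equation}\label{eq:problem}
x\ge Q^{1/\delta}\ \text{ and }\ \lambda_b(\kp)=0\text{ for all }\N\kp\in(x,x+x^{1-\delta}]\quad\Longrightarrow\quad b=0 .
\end{equation}
There must be at least as many primes as representations, so a power of $Q$ is needed here even under GRH.

Earlier unconditional results at primes concern one or two representations. If $b$ has one nonzero entry, then \eqref{eq:problem} is the Hoheisel phenomenon for $L(s,\pi\times\tilde\pi)$. Humphries and Thorner \cite{HT} proved this with prime powers included, and the prime powers can be removed by \cite{Jiang}. The effective multiplicity one theorems of Moreno \cite{Moreno}, Brumley \cite{Brumley}, Liu and Wang \cite{LW}, and Jiang \cite{Jiang} separate two representations by means of an initial segment of the primes.

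For general $b$, one must show that the Gram matrix of the sequences $(\lambda_\pi(\kp))_\kp$ is nonsingular. A Gram matrix argument built on Brumley's work appears in Bergeron, \c{S}eng\"un, and Venkatesh \cite{BSV}. Sono \cite{Sono} recently studied the Gram matrix at prime powers. He bounds its least eigenvalue from below when the relevant Rankin--Selberg $L$-functions have a zero-free half-plane, which is not known in general even for $\GL_2$. The unconditional large sieve inequalities in \cite{HT2,PT,TZ} bound the largest eigenvalue. To our knowledge, \eqref{eq:problem} has been open for general $n$, even if the interval is enlarged to $[1,x]$.

There are two obstacles. First, no standard zero-free region is known for $L(s,\pi\times\tilde\pi')$ in the absence of some self-duality. The best regions, due to Harcos and Thorner \cite{HaT} and Thorner \cite{Thorner}, are of Siegel type; they are ineffective and require $\pi'$ to be fixed. Second, nothing is known to prevent many of these $L$-functions from having exceptional zeros at the same time, at unrelated distances from the line $\re(s)=1$. The least eigenvalue of the normalized Gram matrix might therefore be a negative power of $Q$. A log-free zero density estimate controls the entries only to within a small constant when $x$ is a power of $Q$.

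\section{Main results}

We prove \eqref{eq:problem} by evaluating the Gram matrix with a \emph{relative} error in every direction $b$. Unless we say otherwise, implied constants and the constants $c_1,c_2,\dots$ are positive, effective, and depend only on $n$ and $F$.

\begin{theorem}\label{thm:main}
There exist constants $c_1,c_2,c_3,c_4$ such that the following hold for all $Q\ge3$.
\begin{enumerate}
\item For each $\pi\in\kF(Q)$, the product $\prod_{\pi'\in\kF(Q)}L(s,\pi\times\tilde\pi')$ has at most one zero, counted with multiplicity, in the region
\begin{equation}\label{eq:region}
\re(s)\ge1-\frac{c_1}{\log Q},\qquad|\im(s)|\le Q^3 .
\end{equation}
Let $\cE$ be the set of $\pi$ for which this zero exists. Denote it by $\rho_\pi=\beta_\pi+i\gamma_\pi$, and let $\pi^\dagger$ be the $\pi'$ whose factor vanishes there. Then $\pi\mapsto\pi^\dagger$ is an involution of $\cE$, $\rho_{\pi^\dagger}=\overline{\rho_\pi}$, and $\beta_\pi\le1-Q^{-c_2}$.
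\item Define
\[
\cM_y(b):=\|b\|^2-\sum_{\pi\in\cE}b_\pi\overline{b_{\pi^\dagger}}\,y^{\rho_\pi-1}.
\]
This is a positive definite Hermitian form for $y>1$. If $x\ge Q^{c_3}$ and $x/Q\le h\le x$, then, uniformly in $b$,
\[
\sum_{x<\N\kp\le x+h}|\lambda_b(\kp)|^2\log\N\kp=\Big(1+O\Big(\frac1Q+\exp\Big(-c_4\frac{\log x}{\log Q}\Big)\Big)\Big)\int_x^{x+h}\cM_y(b)\,dy .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Any sufficiently small value of $c_1$ is admissible. We do not prove that $\cE$ is empty, and we have not computed the constants.
\end{remark}

The answer to the problem in the introduction follows.

\begin{theorem}\label{thm:indep}
There exists an effective $\delta=\delta(n,F)>0$ such that if $Q\ge3$, $x\ge Q^{1/\delta}$, and $x^{1-\delta}\le h\le x$, then
\begin{equation}\label{eq:frame}
h\Big(\frac{h}{Qx}\Big)^{c_2}\|b\|^2\ll\sum_{x<\N\kp\le x+h}|\lambda_b(\kp)|^2\log\N\kp\ll h\|b\|^2 .
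\end{equation}
In particular, the functions $\kp\mapsto\lambda_\pi(\kp)$ with $\pi\in\kF(Q)$ are linearly independent on the primes with $x<\N\kp\le x+h$. They remain so after any $x^{1/(n^2+1)}$ of these primes are discarded.
\end{theorem}

Thus an isobaric sum of members of $\kF(Q)$ is determined by the traces of its Satake parameters in one short interval. Since the family contains twists, we may also impose a congruence condition.

\begin{corollary}\label{cor:ray}
There exists an effective $\delta'=\delta'(n,F)>0$ with the following property. Let $Q\geq 3$, let $\pi,\pi'\in\kF(Q)$, and let $\cC$ be a narrow ray class modulo $\km$, where $\N\km\le Q$. Suppose that $\chi(\cC)=1$ for every narrow ray class character $\chi$ modulo $\km$ with $\pi\otimes\chi=\pi$. If $x\ge Q^{1/\delta'}$ and
\[
\lambda_\pi(\kp)=\lambda_{\pi'}(\kp)\quad\text{for all $\kp\in\cC$ with }x<\N\kp\le x+x^{1-\delta'},
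\]
then $\pi=\pi'\otimes\chi$ for some such character $\chi$ modulo $\km$ satisfying $\chi(\cC)=1$.
\end{corollary}

In the conclusion, $\chi$ need not fix $\pi$. The supposition on $\cC$ only excludes classes on which $\lambda_\pi(\kp)$ vanishes at every unramified prime.

Our last result is classical in flavor. Murty \cite{Murty} studied sign changes at primes of the coefficients of cusp forms that need not be eigenforms. Choie and Kohnen \cite{CK} bounded the first sign change of such a form among all integers, for squarefree level. We bound the first sign change among the primes.

\begin{theorem}\label{thm:signs}
There exists an absolute constant $\delta''>0$ with the following property. Let $N$ be squarefree, and let $f\in S_k^{\mathrm{new}}(\Gamma_0(N))$ be any nonzero form with real Fourier coefficients $a_f(m)$. If $x\ge(3kN)^{1/\delta''}$ and $x^{1-\delta''}\le h\le x$, then each of the inequalities $a_f(p)>0$ and $a_f(p)<0$ holds for at least $h/(60\log x)$ primes $p\in(x,x+h]$.
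\end{theorem}

To prove Theorem \ref{thm:main}, we establish Linnik's three principles for each \emph{row} of the matrix of Rankin--Selberg $L$-functions. The zero-free region shows that the main term splits into blocks of size one or two. The other two principles show that the error in an entire row is small in comparison with the least eigenvalue of that row's block. The error matrix is Hermitian, so this is enough, and we never have to compare exceptional zeros from different blocks.

Several of the ingredients have close antecedents. Propositions \ref{prop:sieve} and \ref{prop:density} are variants of the large sieve inequalities and density estimates in \cite{BTZ,HT2,PT,TZ}; the sieve is that of \cite{ST} and \cite[Section 4]{HT}. Proposition \ref{prop:page} uses an auxiliary isobaric sum of three terms, as in \cite[Theorem 5.1]{HT}, and a result of the same Landau--Page type appears in \cite{Thorner}. Thorner \cite{Thorner} introduced the use of the Cauchy--Schwarz inequality and power sums to make an exceptional zero of one Rankin--Selberg $L$-function act on another, and we follow this idea in Proposition \ref{prop:repulsion}. We give proofs of all of these statements in the form that we need.

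\section{Properties of \texorpdfstring{$L$}{L}-functions}

From now on, $Q\ge3$ and $\pi,\pi'\in\kF(Q)$. For a compactly supported function $g$, we write $\hat g(z):=\int_{\mathbb{R}}g(u)e^{zu}\,du$. General references for this section are \cite{Brumley,JPSS,ST} and \cite[Chapter 5]{IK}.

\subsection{Standard \texorpdfstring{$L$}{L}-functions}

Let $\kq_\pi$ be the conductor of $\pi$, so that $\N\kq_\pi\le Q$. We have $\lambda_\pi(\kp)=\sum_j\alpha_{j,\pi}(\kp)$, where by \cite{LRS,MS} the local parameters satisfy
\begin{equation}\label{eq:LRS}
|\alpha_{j,\pi}(\kp)|\le\N\kp^{\theta},\qquad\theta:=\frac12-\frac1{n^2+1}.
\end{equation}
It follows from \cite[Theorem A.1]{BTZ} that
\begin{equation}\label{eq:count}
|\kF(Q)|\ll Q^{2n+1}.
\end{equation}

\subsection{Rankin--Selberg \texorpdfstring{$L$}{L}-functions}

The Euler product $L(s,\pi\times\tilde\pi')$ converges absolutely for $\re(s)>1$. Its factor at $\kp$ has at most $n^2$ parameters, each of modulus at most $\N\kp^{2\theta}$. If $\kp\nmid\kq_\pi\kq_{\pi'}$, then they are the products $\alpha_{j,\pi}(\kp)\overline{\alpha_{j',\pi'}(\kp)}$. The function $L(s,\pi\times\tilde\pi')$ has order one, and it is entire apart from a simple pole at $s=1$ when $\pi=\pi'$. It has no zeros in $\re(s)\ge1$ \cite{Shahidi}, its trivial zeros lie in $\re(s)\le2\theta$, and
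\begin{equation}\label{eq:conj}
L(\overline s,\pi'\times\tilde\pi)=\overline{L(s,\pi\times\tilde\pi')}.
\end{equation}
By \cite{BH}, its analytic conductor at height $t$ is at most $(Q(2+|t|))^{O(1)}$. The functional equation and the Phragm\'en--Lindel\"of principle therefore give
\begin{equation}\label{eq:poly}
(s-1)L(s,\pi\times\tilde\pi')\ll(Q(2+|\im(s)|))^{O(1)},\qquad\tfrac12\le\re(s)\le3 .
\end{equation}

Write $-\frac{L'}{L}(s,\pi\times\tilde\pi')=\sum_\kn\Lambda_{\pi\times\tilde\pi'}(\kn)\N\kn^{-s}$. We use four further results.
\begin{enumerate}
\item[(a)] For any $\pi_j\in\kF(Q)$ and real numbers $t_j$, we have $\sum_{j,l}\Lambda_{\pi_j\times\tilde\pi_l}(\kn)\N\kn^{i(t_j-t_l)}\ge0$. This is \cite[Lemma a]{HR}.
\item[(b)] We have $2|\Lambda_{\pi\times\tilde\pi'}(\kn)|\le\Lambda_{\pi\times\tilde\pi}(\kn)+\Lambda_{\pi'\times\tilde\pi'}(\kn)$. See Brumley's appendix to \cite{ST}.
\item[(c)] There exists $c_2$ such that every zero $\beta+i\gamma$ of $L(s,\pi\times\tilde\pi')$ with $|\gamma|\le Q^3$ satisfies $\beta\le1-Q^{-c_2}$. This is Brumley's narrow zero-free region; see \cite{Brumley} and \cite[Appendix]{Lapid}, and also \cite[Theorem 2.1(1)]{HT} when $\pi=\pi'$.
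\item[(d)] If $\epsilon>0$ and $\sigma\ge1-\frac1{n^2+1}+\epsilon$, then
\[
\sum_\kp\sum_{k\ge2}\frac{\Lambda_{\pi\times\tilde\pi}(\kp^k)}{\N\kp^{k\sigma}\log\N\kp}\ll_\epsilon C(\pi)^\epsilon .
\]
This is due to Jiang \cite[Theorem 1.3]{Jiang}.
\end{enumerate}

Let $s=\sigma+it$ with $1<\sigma\le2$. The Hadamard factorization of the completed $L$-function and Stirling's formula yield
\begin{equation}\label{eq:hadamard}
-\re\frac{L'}{L}(s,\pi\times\tilde\pi')=\re\frac{\one_{\pi=\pi'}}{s-1}-\sum_\rho\re\frac1{s-\rho}+O\big(\log(Q(2+|t|))\big).
\end{equation}
Here $\rho$ ranges over the nontrivial zeros, and every term of the sum is positive. By (b) and \eqref{eq:hadamard}, we have $\frac{L'}{L}(1+r+it,\pi\times\tilde\pi')\ll r^{-1}+\log Q$ for $0<r\le1$. Inserting this into \eqref{eq:hadamard} gives
\begin{equation}\label{eq:zerocount}
\begin{aligned}
\#\{\omega\colon|\omega-1-it|\le r\}&\ll1+r\log(Q(2+|t|))\qquad(0<r\le1),\\
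\sum_\omega\frac1{1+|\omega-1-it|^2}&\ll\log(Q(2+|t|)).
\end{aligned}
\end{equation}
Here and below, $\omega$ ranges over \emph{all} zeros of $L(s,\pi\times\tilde\pi')$ with multiplicity. The trivial zeros contribute $O(1)$ to both bounds.

\begin{lemma}\label{lem:explicit}
Let $X>Q$, and let $g$ be a $C^2$ function with compact support in $[\log X,\infty)$. With $\delta_0:=1/(3n^2+3)$, we have
\[
\sum_\kp\lambda_\pi(\kp)\overline{\lambda_{\pi'}(\kp)}\frac{\log\N\kp}{\N\kp}g(\log\N\kp)=\one_{\pi=\pi'}\hat g(0)-\sum_\omega\hat g(\omega-1)+O(QX^{-\delta_0}\|g\|_\infty).
\]
\end{lemma}

\begin{proof}
For $\re(s)=2$, the Hadamard factorization gives
\[
\sum_\kn\frac{\Lambda_{\pi\times\tilde\pi'}(\kn)\log\N\kn}{\N\kn^s}=\frac{\one_{\pi=\pi'}}{(s-1)^2}-\sum_\omega\frac1{(s-\omega)^2}.
\]
Put $g_1(u)=g(u)/u$, multiply by $\hat{g_1}(s-1)/(2\pi i)$, and integrate along this line. We may integrate term by term by \eqref{eq:zerocount}. Since $\hat{g_1}'=\hat g$, we find that $\sum_\kn\Lambda_{\pi\times\tilde\pi'}(\kn)\N\kn^{-1}g(\log\N\kn)$ equals the first two terms on the right side of the lemma. Primes of norm at least $X$ are unramified. By (b) and (d), the higher prime powers contribute $O(QX^{-\delta_0}\|g\|_\infty)$.
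\end{proof}

\section{A Brun--Titchmarsh bound for the family}

We first need an upper bound of the correct order.

\begin{proposition}\label{prop:sieve}
There exists $c_5$ such that if $T\ge1$ and $x\ge(QT)^{c_5}$, then
\[
\sum_{x<\N\kp\le xe^{1/T}}|\lambda_b(\kp)|^2\frac{\log\N\kp}{\N\kp}\ll\frac{\|b\|^2}{T}.
\]
\end{proposition}

Put $a_\pi(\kp^k)=\sum_j\alpha_{j,\pi}(\kp)^k$ if $\kp\nmid\kq_\pi$ and $a_\pi(\kp^k)=0$ otherwise. Define
\begin{equation}\label{eq:Lcirc}
L^\circ(s;\pi,\pi'):=\exp\Big(\sum_\kp\sum_{k\ge1}\frac{a_\pi(\kp^k)\overline{a_{\pi'}(\kp^k)}}{k\N\kp^{ks}}\Big)=\sum_\kn\frac{r_{\pi,\pi'}(\kn)}{\N\kn^s}.
\end{equation}
This is $L(s,\pi\times\tilde\pi')$ without its Euler factors at $\kp\mid\kq_\pi\kq_{\pi'}$. Expanding the exponential writes the matrix $(r_{\pi,\pi'}(\kn))_{\pi,\pi'}$ as a nonnegative combination of matrices of the shape $(v_\pi\overline{v_{\pi'}})_{\pi,\pi'}$. It is therefore positive semidefinite for every $\kn$.

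Let $L_\kp^\circ$ denote the Euler factor of $L^\circ$ at $\kp$, and let $\kappa_\pi>0$ be the residue of $L^\circ(s;\pi,\pi)$ at $s=1$. For squarefree $\kd$, let $g_\pi(\kd):=\prod_{\kp\mid\kd}(1-L_\kp^\circ(1;\pi,\pi)^{-1})$. By \eqref{eq:LRS}, we have $0\le g_\pi(\kp)<1$. Fix a smooth function $\Phi\colon\mathbb{R}\to[0,1]$ that is supported in $(-1,2)$ and equals $1$ on $[0,1]$.

\begin{lemma}\label{lem:typeI}
There exists $c_6$ such that if $x,T\ge1$ and $\kd$ is squarefree, then
\[
\sum_{\kd\mid\kn}\frac{r_{\pi,\pi'}(\kn)}{\N\kn}\Phi\Big(T\log\frac{\N\kn}{x}\Big)=\one_{\pi=\pi'}\frac{\kappa_\pi g_\pi(\kd)\hat\Phi(0)}{T}+O\big((QT\N\kd)^{c_6}x^{-1/2}\big).
\]
\end{lemma}

\begin{proof}
The left side equals
\[
\frac1{2\pi iT}\int_{(1)}L^\circ(1+s;\pi,\pi')\prod_{\kp\mid\kd}\big(1-L_\kp^\circ(1+s;\pi,\pi')^{-1}\big)\hat\Phi(s/T)x^s\,ds .
\]
The reciprocal of each Euler factor of $L(1+s,\pi\times\tilde\pi')$ is entire, and it is at most $\N\kp^{2n^2}$ in modulus for $\re(s)\ge-1$. Move the contour to $\re(s)=-\frac12$, and use \eqref{eq:poly} and the rapid decay of $\hat\Phi$.
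\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sieve}]
Let $z=x^{1/(16c_6+16)}$. For each $\pi$, the Selberg sieve \cite[Theorem 7.1]{FI} provides real weights $\varrho_\pi(\kd)$, supported on squarefree ideals with $\N\kd\le z$, such that $\varrho_\pi((1))=1$, $|\varrho_\pi(\kd)|\le1$, and
\[
\sum_{\kd_1,\kd_2}\varrho_\pi(\kd_1)\varrho_\pi(\kd_2)g_\pi(\kd_1\cap\kd_2)=\frac1{H_\pi},
\]
where
\[
H_\pi=\sum_{\substack{\N\kd\le z\\ \kd\text{ squarefree}}}\prod_{\kp\mid\kd}\big(L_\kp^\circ(1;\pi,\pi)-1\big)\ge\sum_{\N\kn\le z}\frac{r_{\pi,\pi}(\kn)}{\N\kn}\ge1 .
\]
Apply Lemma \ref{lem:typeI} with $\kd=(1)$ and $T=1$ at the points $e^{3j}\in[\sqrt z,z/e^2]$, $j\in\mathbb{Z}$. The supports are disjoint. If $c_5$ is large, we obtain $\kappa_\pi\log z\ll H_\pi+Q^{c_6}z^{-1/4}\ll H_\pi$.

Let $w_\pi(\kn)=\sum_{\kd\mid\kn}\varrho_\pi(\kd)$, and consider
\[
\sum_\kn\frac1{\N\kn}\Phi\Big(T\log\frac{\N\kn}x\Big)\sum_{\pi,\pi'}b_\pi w_\pi(\kn)\,\overline{b_{\pi'}w_{\pi'}(\kn)}\,r_{\pi,\pi'}(\kn).
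\]
The inner sum is always nonnegative, and it equals $|\lambda_b(\kp)|^2$ if $\kn=\kp$ has norm greater than $x$. By Lemma \ref{lem:typeI} and \eqref{eq:count}, the whole expression is
\[
\frac{\hat\Phi(0)}T\sum_\pi\frac{\kappa_\pi|b_\pi|^2}{H_\pi}+O\big(\|b\|^2Q^{2n+1}z^2(QTz^2)^{c_6}x^{-1/2}\big)\ll\frac{\|b\|^2}{T\log x}
\]
when $c_5$ is large. The proposition follows.
\end{proof}

We record two consequences. Let $X\ge Q^{c_7}$, where $c_7=5c_5+1$. Taking $T=1$ gives
\begin{equation}\label{eq:mertens}
\sum_{X<\N\kp\le X^4}\frac{|\lambda_\pi(\kp)|^2}{\N\kp}\ll1 .
\end{equation}
Next, if $u(\kp)$ is finitely supported on primes of norm greater than $X$, then
\begin{equation}\label{eq:hybrid}
\sum_{\pi'\in\kF(Q)}\int_{-Q^4}^{Q^4}\Big|\sum_\kp u(\kp)\overline{\lambda_{\pi'}(\kp)}\frac{\log\N\kp}{\N\kp^{1+it}}\Big|^2dt\ll\sum_\kp|u(\kp)|^2\frac{\log\N\kp}{\N\kp}.
\end{equation}
Indeed, let $T=Q^4$. Gallagher's lemma \cite[Theorem 1]{Gallagher} and the dual form of Proposition \ref{prop:sieve} bound the left side by
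\begin{multline*}
\ll T^2\int_0^\infty\sum_{\pi'}\Big|\sum_{y<\N\kp\le ye^{1/T}}u(\kp)\overline{\lambda_{\pi'}(\kp)}\frac{\log\N\kp}{\N\kp}\Big|^2\frac{dy}y\\
\ll T\int_0^\infty\sum_{y<\N\kp\le ye^{1/T}}|u(\kp)|^2\frac{\log\N\kp}{\N\kp}\frac{dy}y,
\end{multline*}
and the last expression is the right side of \eqref{eq:hybrid}.

\section{Zeros of \texorpdfstring{$L(s,\pi\times\tilde\pi')$}{Rankin--Selberg L-functions}}

By a \emph{zero in the row of $\pi$}, we mean a pair $(\pi',\omega)$ such that $\pi'\in\kF(Q)$, $L(\omega,\pi\times\tilde\pi')=0$, $\re(\omega)\ge0$, and $|\im(\omega)|\le Q^3$. Pairs are counted with the multiplicity of $\omega$.

\subsection{A zero-free region}

\begin{proposition}\label{prop:page}
If $c_1$ is sufficiently small, then each row has at most one zero in the region \eqref{eq:region}.
\end{proposition}

\begin{proof}
Suppose that the row of $\pi_0$ has two such zeros $(\pi_j,\beta_j+i\gamma_j)$, $j=1,2$. Put $\gamma_0=0$. Let $\epsilon>0$ be a small constant, and assume that $c_1\le\epsilon^8$. As $\eta$ ranges over the four numbers $\epsilon^{2r+1}/\log Q$ with $0\le r\le3$, the intervals $(\epsilon\eta,\eta/\epsilon)$ are disjoint. We choose $\eta$ so that its interval contains none of $|\gamma_1|$, $|\gamma_2|$, $|\gamma_1-\gamma_2|$. Note that $1-\beta_j\le\epsilon\eta$.

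Write $j\sim l$ if $\pi_j=\pi_l$ and $|\gamma_j-\gamma_l|\le\epsilon\eta$. By the choice of $\eta$, this is an equivalence relation on $\{0,1,2\}$. Define
\[
L_{jl}(s):=L(s+i(\gamma_l-\gamma_j),\pi_j\times\tilde\pi_l),
\]
and let $m_{jl}$ be the minimum of $2$ and the number of zeros of $L_{jl}$ in the disc $|s-1|\le3\epsilon\eta$. These zeros are nontrivial since $\epsilon$ is small. We have $m_{jl}=m_{lj}$ by \eqref{eq:conj}, and $m_{01},m_{02}\ge1$. By \eqref{eq:hadamard},
\[
-\eta\re\frac{L_{jl}'}{L_{jl}}(1+\eta)\le\one_{j\sim l}-m_{jl}+O(\epsilon).
\]
By (a), the sum of the left side over $j,l\in I$ is nonnegative for every $I\subseteq\{0,1,2\}$. Hence, if $\epsilon$ is small enough,
\begin{equation}\label{eq:zerospoles}
\sum_{j,l\in I}m_{jl}\le\#\{(j,l)\in I^2\colon j\sim l\}.
\end{equation}
Up to exchanging $1$ and $2$, there are four cases.
\begin{itemize}
\item If $0\sim1\sim2$, then $m_{00}=2$, and $I=\{0\}$ gives $2\le1$.
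\item If $1\sim2$ and $0\not\sim1$, then $m_{01}=2$, and $I=\{0,1\}$ gives $4\le2$.
\item If $0\sim1$ and $0\not\sim2$, then $m_{00}\ge1$, and $I=\{0,2\}$ gives $3\le2$.
\item If no two indices are equivalent, then $I=\{0,1,2\}$ gives $4\le3$.
\end{itemize}
In each case, \eqref{eq:zerospoles} is contradictory.
\end{proof}

We fix such a $c_1\le\frac14$. Part (1) of Theorem \ref{thm:main} follows from Proposition \ref{prop:page}, \eqref{eq:conj}, and (c). In particular, $\gamma_\pi=0$ if $\pi^\dagger=\pi$. For $\pi\in\cE$, we call $(\pi^\dagger,\rho_\pi)$ the \emph{exceptional} zero in the row of $\pi$. Define
\[
\nu_\pi:=\begin{cases}(1-\beta_\pi)\log Q&\text{if }\pi\in\cE,\\ c_1&\text{otherwise,}\end{cases}\qquad\text{so that}\qquad Q^{-c_2}\ll\nu_\pi\le\tfrac14 .
\]

\subsection{A log-free zero density estimate}

\begin{proposition}\label{prop:density}
There exists $c_8$ such that for $0\le\eta\le1$, each row has $O(Q^{c_8\eta})$ zeros with $\re(\omega)\ge1-\eta$.
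\end{proposition}

We detect zeros with Tur\'an's method. Let $\eta_0>0$ be a small constant and $c_9\geq c_7$ a large one. For $1/\log Q\le\eta\le\eta_0$, put
\[
K:=\lceil c_9\eta\log Q\rceil,\qquad X:=e^{K/\eta}\ge Q^{c_9},\qquad\Psi(z):=\int_1^2e^{zu}\,du .
\]
Let $\psi_k$ be the $k$-fold convolution of the function $\eta\one_{[1/\eta,2/\eta]}$. For $K\le k\le2K$, this is a $C^2$ probability density that is bounded by $\eta$ and supported in $[k/\eta,2k/\eta]\subseteq[\log X,4\log X]$. Also, $\hat{\psi_k}(z)=\Psi(z/\eta)^k$. Define
\[
P_k(t;\pi,\pi'):=\sum_\kp\lambda_\pi(\kp)\overline{\lambda_{\pi'}(\kp)}\frac{\log\N\kp}{\N\kp^{1+it}}\psi_k(\log\N\kp).
\]
If $c_9\ge2/\delta_0$ and $\eta_0\le\delta_0/20$, then $Qe^{-\delta_0k/\eta}\le e^{-10k}$. Lemma \ref{lem:explicit} then gives
\begin{equation}\label{eq:Pk}
P_k(t;\pi,\pi')=\one_{\pi=\pi'}\hat{\psi_k}(-it)-\sum_\omega\hat{\psi_k}(\omega-1-it)+O(e^{-10k}).
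\end{equation}

\begin{lemma}\label{lem:detect}
Let $|t|\le Q^4$, and let $\mathcal Z$ be a multiset in $\re(s)\le1$ that obeys the bounds \eqref{eq:zerocount} at $t$, with implied constants depending only on $n$ and $F$. Suppose that $\mathcal Z$ has a point within $2\eta$ of $1+it$. If $\eta_0\le10^{-5}$ and $c_9$ is sufficiently large, then there exists $k\in[K,2K]$ such that
\[
\Big|\sum_{\omega\in\mathcal Z}\hat{\psi_k}(\omega-1-it)\Big|\ge e^{-8k}.
\]
\end{lemma}

\begin{proof}
We use the following form of Tur\'an's second main theorem \cite[Lemma 4.1]{ST}: if $z_1,\dots,z_J\in\mathbb{C}$ and $K\ge J$, then $|z_1^k+\dots+z_J^k|\ge(|z_1|/50)^k$ for some integer $k\in[K,2K]$.

Write $z_\omega=(\omega-1-it)/\eta$. Since $\Psi(z)=e^{3z/2}\sinh(z/2)/(z/2)$, we have $|\Psi(z)|\ge\frac1{25}$ for $|z|\le2$. There are $O(\eta\log Q)$ points with $|z_\omega|\le10^4$, hence at most $K$ of them. For some $k\in[K,2K]$, the sum of $\Psi(z_\omega)^k$ over these points therefore has modulus at least $1250^{-k}$. For $\re(z)\le0$, we have $|\Psi(z)|\le2/|z|$. By \eqref{eq:zerocount} and a dyadic decomposition, the other points contribute
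\[
\ll5000^{-k}\sum_{|z_\omega|>10^4}|z_\omega|^{-2}\ll5000^{-k}\eta\log Q\le5000^{-k}k .
\]
Since $k\ge c_9$ and $1250<e^8$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:density}]
By monotonicity, we may assume that $\eta\ge1/\log Q$. A row has $Q^{O(1)}$ zeros by \eqref{eq:count} and \eqref{eq:zerocount}, so we may also assume that $\eta\le\eta_0$. Among the zeros to be counted in the row of $\pi$, discard those with $\pi'=\pi$ and $|\im(\omega)|\le2\cdot10^4\eta$. There are $O(K)$ of these. Let $R$ be the number that remain.

Let $(\pi',\omega)$ be one of the remaining zeros, and let $|t-\im(\omega)|\le\eta$. The polar term in \eqref{eq:Pk} is then at most $5000^{-k}$ in modulus. By Lemma \ref{lem:detect},
\[
\sum_{k=K}^{2K}|P_k(t;\pi,\pi')|^2\gg e^{-32K}.
\]
By \eqref{eq:zerocount}, a given pair $(\pi',t)$ arises from $O(K)$ zeros. Integrating over $t$ and applying \eqref{eq:hybrid} and \eqref{eq:mertens}, we find that
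\[
\eta R\ll Ke^{32K}\sum_{k=K}^{2K}\sum_{\pi'}\int_{-Q^4}^{Q^4}|P_k(t;\pi,\pi')|^2dt\ll K^2e^{32K}\eta^2\log X=\eta K^3e^{32K}.
\]
Thus $R\ll e^{33K}\ll Q^{33c_9\eta}$.
\end{proof}

\subsection{Zero repulsion}

An exceptional zero repels the zeros of every $L$-function in its row.

\begin{proposition}\label{prop:repulsion}
There exists $c_{10}$ such that every nonexceptional zero $(\pi',\omega)$ in the row of $\pi$ satisfies
\[
(1-\re(\omega))\log Q\ge c_{10}\log(1/\nu_\pi).
\]
\end{proposition}

We first show that an exceptional zero forces an approximate linear relation at the primes. Thorner \cite{Thorner} derives an estimate of this kind from Moreno's repulsion theorem \cite{Moreno}. We instead adapt an argument of Bombieri \cite[\S6]{Bombieri} to a double pole.

\begin{lemma}\label{lem:lacunary}
There exists $c_{11}$ such that if $\pi\in\cE$ and $X\ge Q^{c_{11}}$, then
\[
\sum_{X<\N\kp\le X^4}\frac{|\lambda_\pi(\kp)+\lambda_{\pi^\dagger}(\kp)\N\kp^{i\gamma_\pi}|^2}{\N\kp}\ll(1-\beta_\pi)\log X .
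\]
\end{lemma}

\begin{proof}
Put $\xi=1-\beta_\pi\le\frac14$. By \eqref{eq:mertens}, we may assume that $\xi\log X\le1$. If $\pi^\dagger=\pi$, let $D(s)=L^\circ(s;\pi,\pi)^2$. Otherwise, let
\[
D(s)=L^\circ(s;\pi,\pi)L^\circ(s;\pi^\dagger,\pi^\dagger)L^\circ(s+i\gamma_\pi;\pi,\pi^\dagger)L^\circ(s-i\gamma_\pi;\pi^\dagger,\pi).
\]
By \eqref{eq:Lcirc}, the coefficients $d(\kn)$ of $D(s)$ are multiplicative and nonnegative. The numerator in the lemma is at most $2d(\kp)$. In both cases, the only pole of $D(s)$ is a double pole at $s=1$, and $D(s)$ vanishes to order at least two at $s=1-\xi$. Hence $D(1+s)s^2/(s+\xi)^2$ is entire.

Fix a smooth probability density $\phi$ supported in $[0,1]$, and define
\[
f(u):=\sum_\kn\frac{d(\kn)}{\N\kn}\phi(u-\log\N\kn),\qquad S(u):=\int_{-\infty}^uf(v)\,dv .
\]
Then $f\ge0$, and
\begin{equation}\label{eq:Ssandwich}
\sum_{\N\kn\le e^{u-1}}\frac{d(\kn)}{\N\kn}\le S(u)\le\sum_{\N\kn\le e^u}\frac{d(\kn)}{\N\kn}.
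\end{equation}
We have $\frac{s^2}{(s+\xi)^2}=1-\frac{2\xi}{s+\xi}+\frac{\xi^2}{(s+\xi)^2}$, so Laplace inversion gives
\[
f(u)-\int_0^\infty f(u-v)(2\xi-\xi^2v)e^{-\xi v}dv=\frac1{2\pi i}\int_{(1)}D(1+s)\frac{s^2}{(s+\xi)^2}\hat\phi(-s)e^{su}\,ds .
\]
Moving the contour to $\re(s)=-\frac12$ and using \eqref{eq:poly}, we see that the right side is $O(Q^{O(1)}e^{-u/2})$. By (c), this is at most $\xi$ in modulus when $u\ge\log X$ and $c_{11}$ is large. The kernel on the left is at most $2\xi$, and $S(u)\ge1$. It follows that
\[
S'(u)=f(u)\le3\xi S(u)\qquad(u\ge\log X).
\]
Therefore $S(5\log X+1)\le e^{15\xi\log X}S(\log X)$.

On the other hand, the ideals $\kn$ and $\kn\kp$ with $\N\kn\le X<\N\kp\le X^4$ are all distinct. By multiplicativity and \eqref{eq:Ssandwich},
\[
S(5\log X+1)\ge\Big(1+\sum_{X<\N\kp\le X^4}\frac{d(\kp)}{\N\kp}\Big)S(\log X).
\]
The sum over $\kp$ is thus at most $e^{15\xi\log X}-1\ll\xi\log X$.
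\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:repulsion}]
Write $\omega=\beta+i\gamma$. Proposition \ref{prop:page} gives $(1-\beta)\log Q\ge c_1$, which settles the case $\pi\notin\cE$. Let $\pi\in\cE$, and put $\eta=\max\{1-\beta,1/\log Q\}$. Since $\eta\ll1-\beta$, it is enough to prove that
\begin{equation}\label{eq:goal}
\log(1/\nu_\pi)\ll\eta\log Q .
\end{equation}
If $\eta>\eta_0$, this follows from (c). We now assume that $\eta\le\eta_0$, and we take $c_9\ge c_{11}$.

Consider
\[
G(s):=L(s,\pi\times\tilde\pi')L(s-i\gamma_\pi,\pi^\dagger\times\tilde\pi').
\]
If $\pi'=\pi$, then the first factor has a pole at $1$, and the second vanishes at $\beta_\pi$. If $\pi'=\pi^\dagger$, then the second factor has a pole at $1+i\gamma_\pi$, and the first vanishes at $\beta_\pi+i\gamma_\pi$. Thus each pole of $G$ is paired with a zero at distance $1-\beta_\pi$ to its left. Let $\mathcal Z$ be the multiset of unpaired zeros of $G$. It contains $\omega$, because $(\pi',\omega)$ is not exceptional.

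Choose $k$ by applying Lemma \ref{lem:detect} to $\mathcal Z$ at $t=\gamma$, and put
\begin{align*}
P&:=P_k(\gamma;\pi,\pi')+P_k(\gamma-\gamma_\pi;\pi^\dagger,\pi')\\
&\phantom{:}=\sum_\kp\big(\lambda_\pi(\kp)+\lambda_{\pi^\dagger}(\kp)\N\kp^{i\gamma_\pi}\big)\overline{\lambda_{\pi'}(\kp)}\frac{\log\N\kp}{\N\kp^{1+i\gamma}}\psi_k(\log\N\kp).
\end{align*}
When we expand $P$ by \eqref{eq:Pk}, a pole and its paired zero together contribute at most
\[
\int_0^\infty\psi_k(u)(1-e^{-(1-\beta_\pi)u})\,du\le4(1-\beta_\pi)\log X\le4K\nu_\pi .
\]
Hence $e^{-8k}\ll|P|+K\nu_\pi$. By the Cauchy--Schwarz inequality, Lemma \ref{lem:lacunary}, and \eqref{eq:mertens},
\[
|P|^2\ll(\eta\log X)^2(1-\beta_\pi)\log X\le K^3\nu_\pi .
\]
We conclude that $e^{-32K}\ll K^3\nu_\pi$, which implies \eqref{eq:goal}.
\end{proof}

We combine the last two propositions into a bound for a whole row. Define
\[
E_{\pi,\pi'}(y):=\sum_\omega y^{\re(\omega)-1},
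\]
where the sum is over those $\omega$ for which $(\pi',\omega)$ is a nonexceptional zero in the row of $\pi$. By \eqref{eq:conj}, we have $E_{\pi,\pi'}(y)=E_{\pi',\pi}(y)$.

\begin{corollary}\label{cor:row}
If $A=\log y/\log Q$ exceeds a suitable constant, then
\[
\sum_{\pi'\in\kF(Q)}E_{\pi,\pi'}(y)\ll\nu_\pi e^{-c_{10}A/2}.
\]
\end{corollary}

\begin{proof}
For each zero that occurs, Proposition \ref{prop:repulsion} gives $y^{(\re(\omega)-1)/2}\le\nu_\pi^{c_{10}A/2}$. Group the zeros according to the integer part $j$ of $(1-\re(\omega))\log Q$. By Proposition \ref{prop:density}, the sum of $y^{(\re(\omega)-1)/2}$ over the row is $\ll\sum_{j\ge0}e^{(c_8-A/2)j}\ll1$. Finally, $\nu_\pi^{c_{10}A/2}\le\nu_\pi e^{1-c_{10}A/2}$ since $\nu_\pi\le1/e$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

It remains to prove part (2). We begin with the main term. By part (1),
\begin{equation}\label{eq:squares}
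\cM_y(b)=\sum_{\pi\notin\cE}|b_\pi|^2+\sum_{\pi\in\cE}\Big((1-y^{\beta_\pi-1})|b_\pi|^2+\frac{y^{\beta_\pi-1}}2\big|b_\pi y^{i\gamma_\pi}-b_{\pi^\dagger}\big|^2\Big).
\end{equation}
This is positive definite for $y>1$. If $y\geq Q$ and $\pi\in\cE$, then $1-y^{\beta_\pi-1}\ge1-e^{-\nu_\pi}$. Hence
\begin{equation}\label{eq:Mbounds}
V(b):=\sum_\pi\nu_\pi|b_\pi|^2\ll\cM_y(b)\le2\|b\|^2\qquad(y\ge Q).
\end{equation}

Put $I=\int_x^{x+h}\cM_y(b)\,dy$ and $\Delta=x/Q^2\le h/3$. We claim that
\begin{equation}\label{eq:sup}
\cM_y(b)\ll I/h\qquad(x-\Delta\le y\le x+h+\Delta).
\end{equation}
On this range, the factors $y^{\beta_\pi-1}$ and $1-y^{\beta_\pi-1}$ in \eqref{eq:squares} vary by bounded ratios. Substitute $y=x(1+h/x)^v$, so that $|v|\le2$ and $dy\asymp h\,dv$. It then suffices to show that a function $\varphi(v)=\alpha e^{i\tau v}-\alpha'$ satisfies $\sup_{|v|\le2}|\varphi(v)|^2\ll\int_0^1|\varphi(v)|^2dv$, uniformly in $\alpha,\alpha'\in\mathbb C$ and $\tau\in\mathbb R$. If $\mu$ is the mean of $\varphi$ on $[0,1]$, then
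\[
\int_0^1|\varphi(v)|^2dv=|\mu|^2+|\alpha|^2\Big(1-\Big|\int_0^1e^{i\tau v}dv\Big|^2\Big)\gg|\mu|^2+|\alpha|^2\min\{1,\tau^2\}.
\]
Also, $|\varphi(v)-\mu|\ll|\alpha|\min\{1,|\tau|\}$ for $|v|\le2$. This proves \eqref{eq:sup}.

Choose smooth functions $0\le W_-\le\one_{(x,x+h]}\le W_+\le1$ that agree with $\one_{(x,x+h]}$ at distance greater than $\Delta$ from the endpoints and satisfy $W_\pm^{(j)}\ll_j\Delta^{-j}$. Let $W$ be either of them. We apply Lemma \ref{lem:explicit} with $X=x/2$ and $g(u)=e^uW(e^u)$. Then
\[
\hat g(\omega-1)=\int_0^\infty W(y)y^{\omega-1}dy\ll_j\Big(\frac x2\Big)^{\re(\omega)-1}\min\Big\{h,\ x\Big(\frac{Q^2}{|\omega-1|}\Big)^j\Big\}
\]
for every $j\ge0$. By \eqref{eq:zerocount}, the zeros with $|\im(\omega)|>Q^3$ contribute $O_j(xQ^{6-j}\log Q)$ for every $j\geq2$, and those with $\re(\omega)<0$ contribute $O(Q^4\log Q)$. Let $B=c_2+2n+3$. If $j$ and $c_3$ are large, then these two contributions and the error $O(Qx^{1-\delta_0})$ from Lemma \ref{lem:explicit} are all $O(xQ^{-B})$. Thus
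\begin{multline*}
\sum_\kp\lambda_\pi(\kp)\overline{\lambda_{\pi'}(\kp)}W(\N\kp)\log\N\kp\\
=\int_0^\infty W(y)\big(\one_{\pi'=\pi}-\one_{\pi\in\cE,\,\pi'=\pi^\dagger}\,y^{\rho_\pi-1}\big)dy+O\big(hE_{\pi,\pi'}(x/2)+xQ^{-B}\big).
\end{multline*}

We multiply by $b_\pi\overline{b_{\pi'}}$ and sum over $\pi$ and $\pi'$. By the symmetry of $E_{\pi,\pi'}$ and Corollary \ref{cor:row},
\[
\sum_{\pi,\pi'}|b_\pi b_{\pi'}|E_{\pi,\pi'}(x/2)\le\sum_\pi|b_\pi|^2\sum_{\pi'}E_{\pi,\pi'}(x/2)\ll V(b)\exp\Big(-c_4\frac{\log x}{\log Q}\Big),
\]
where $c_4=c_{10}/2$. By \eqref{eq:count} and the bounds $x\le hQ$ and $\nu_\pi\gg Q^{-c_2}$,
\[
xQ^{-B}\sum_{\pi,\pi'}|b_\pi b_{\pi'}|\ll hQ^{-c_2-1}\|b\|^2\ll\frac{hV(b)}Q .
\]
We have $hV(b)\ll I$ by \eqref{eq:Mbounds}. By \eqref{eq:sup}, we also have $\int_0^\infty W(y)\cM_y(b)\,dy=I+O(I\Delta/h)$, and $\Delta/h\le1/Q$. Therefore
\[
\sum_\kp|\lambda_b(\kp)|^2W_\pm(\N\kp)\log\N\kp=I\Big(1+O\Big(\frac1Q+\exp\Big(-c_4\frac{\log x}{\log Q}\Big)\Big)\Big).
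\]
The sum in Theorem \ref{thm:main} lies between these two sums. \qed

\section{Proofs of Theorems \ref{thm:indep} and \ref{thm:signs}}

We use the following choice of parameters. Let $0<\epsilon\le\frac12$, $Q\geq3$, $x\ge Q^{1/\delta}$, and $x^{1-\delta}\le h\le x$. Put $Q_1=MQx/h$, where $M\geq 1$ is a large constant depending on $\epsilon$. Then $h\ge x/Q_1$. Since $x^\delta\geq3$, we also have $Q_1\le x^{\delta(2+\log M)}$. If $\delta$ is small in terms of $\epsilon$, then Theorem \ref{thm:main} applies to $\kF(Q_1)\supseteq\kF(Q)$ with a relative error of at most $\epsilon$.

\begin{proof}[Proof of Theorem \ref{thm:indep}]
Take $\epsilon=\frac12$, and extend $b$ by zero to $\kF(Q_1)$. Then \eqref{eq:frame} follows from \eqref{eq:Mbounds} and the bound $\nu_\pi\gg Q_1^{-c_2}$. By \eqref{eq:LRS} and \eqref{eq:count}, any $x^{1/(n^2+1)}$ primes contribute
\[
\ll Q^{2n+1}x^{1-\frac1{n^2+1}}(\log x)\|b\|^2
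\]
to the sum in \eqref{eq:frame}. If $b\neq0$ and $\delta$ is small enough, this is less than the lower bound.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ray}]
Let $\chi$ range over the narrow ray class characters modulo $\km$. The twists $\pi\otimes\chi$ and $\pi'\otimes\chi$ lie in $\kF(Q^{O(1)})$ by \cite{BH}. By orthogonality,
\[
\sum_\chi\overline{\chi(\cC)}\big(\lambda_{\pi\otimes\chi}(\kp)-\lambda_{\pi'\otimes\chi}(\kp)\big)=0
\]
for every $\kp$ with norm in the interval. If $\delta'$ is small, then Theorem \ref{thm:indep} shows that the total coefficient of $\lambda_\pi$ in this relation is zero. Let $H$ be the group of $\chi$ with $\pi\otimes\chi=\pi$. The first terms contribute $|H|$ to that coefficient. Hence $\pi=\pi'\otimes\chi_0$ for some $\chi_0$. The characters with this property form the coset $\chi_0H$, so the second terms contribute $-\overline{\chi_0(\cC)}|H|$. It follows that $\chi_0(\cC)=1$.
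\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:signs}]
Take $F=\Q$ and $n=4$. Let $\pi_1,\dots,\pi_r$ correspond to the newforms in $S_k^{\mathrm{new}}(\Gamma_0(N))$. After scaling $f$ by a positive number, we have
\[
a(p):=\frac{a_f(p)}{p^{(k-1)/2}}=\sum_jb_j\lambda_{\pi_j}(p),\qquad b_j\in\mathbb R,\qquad\sum_jb_j^2=1 .
\]

A twist of $\pi_j$ by a nontrivial primitive Dirichlet character does not have squarefree conductor. So no $\pi_j$ is dihedral, and no two are twists of each other. The lifts $\Sym^2\pi_j$ and $\pi_j\boxtimes\pi_l$ with $j<l$ are therefore cuspidal \cite{GJ,Ramakrishnan}. The former are distinct by multiplicity one for $\mathrm{SL}_2$ \cite{Ramakrishnan}. The latter are distinct as well, because the exterior square of the Satake parameter of $\pi_j\boxtimes\pi_l$ is the Satake parameter of $\Sym^2\pi_j\boxplus\Sym^2\pi_l$, and this isobaric sum determines $\{j,l\}$ \cite{JS}. All of these representations, together with the $\pi_j$ and the trivial representation $\pi_0$ of $\GL_1$, lie in $\kF(Q)$ for some $Q=(3kN)^{O(1)}$. We apply Theorem \ref{thm:main} to $\kF(Q_1)$ as above, with a small absolute $\epsilon$.

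For $0\le j,l\le r$, the function $L(s,\pi_j\times\tilde\pi_l)$ has real coefficients, so an exceptional zero of it would be real by Theorem \ref{thm:main}(1). There is an absolute $c>0$ such that none of these functions vanishes on $[1-c/\log(3kN),1)$. This is proved in \cite{HR} for $L(s,\pi_j)$, in the appendix to \cite{HL} for $L(s,\Sym^2\pi_j)$, and in \cite[Theorem A]{RW} for $L(s,\pi_j\times\pi_l)$ with $1\le j<l$. If $c_1$ is small enough, then $\cM_y$ is therefore the standard Hermitian form on vectors supported on $\{\pi_0,\dots,\pi_r\}$.

Write $\langle u\rangle=h^{-1}\sum_{x<p\le x+h}u(p)\log p$. Theorem \ref{thm:main} gives $\langle a^2\rangle=1+O(\epsilon)$ and $\langle(a\pm1)^2\rangle=2+O(\epsilon)$, whence $\langle a\rangle=O(\epsilon)$. For $p\nmid N$, we have
\[
a(p)^2=1+\sum_jb_j^2\lambda_{\Sym^2\pi_j}(p)+2\sum_{j<l}b_jb_l\lambda_{\pi_j\boxtimes\pi_l}(p).
\]
The squares of the coefficients on the right sum to at most $3$. By Theorem \ref{thm:main} and \eqref{eq:Mbounds}, we obtain $\langle a^4\rangle\le6(1+\epsilon)\le7$.

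H\"older's inequality now gives $\langle|a|\rangle\ge\langle a^2\rangle^{3/2}\langle a^4\rangle^{-1/2}\ge\frac13$. Hence $\langle\max\{\pm a,0\}\rangle\ge\frac17$ for each sign, and the Cauchy--Schwarz inequality yields $\langle\one_{\pm a>0}\rangle\ge\frac1{50}$. Each sign thus occurs for at least $h/(50\log(2x))\ge h/(60\log x)$ primes.
\end{proof}

\end{document}
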